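\documentclass[oneside]{amsart}

\usepackage[letterpaper, total={6.5in, 8.5in}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\act}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Nonexistence of Optimal Motions for Regions of an Ideal Fluid}
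\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q31; Secondary 49J45, 58D05.}
\keywords{Euler equations, least action principle, vortex sheets, relaxation, metric betweenness}

\begin{abstract}
Elgindi asked how a bounded region of an incompressible fluid filling $\R^n$ should be carried to a translate of itself so as to minimize the total kinetic energy. We prove that there is no optimal way to do so. For every $n\geq2$ and any two distinct bounded measurable sets of equal volume, the infimum is not attained by any velocity field of finite energy. The infimum equals the minimum in Brenier's two-phase model, and every minimizing sequence mixes the region with the surrounding fluid at every intermediate time. In the induced distance, no region lies metrically between two others. Finally, we show that the cost of translating a region $\Omega$ through a large distance $L$ exceeds $\abs{\Omega}L^2$ by an amount of order $L\log L$ in the plane and of order $L$ in higher dimensions.
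\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
By a theorem of Arnold \cite{arnold}, the motions of an ideal fluid are the critical points of the time integral of the kinetic energy among paths of volume-preserving diffeomorphisms. When the initial and final position of every particle is prescribed, this variational principle behaves well in the small. Ebin and Marsden \cite{ebinmarsden} joined nearby smooth configurations by Euler flows, and Brenier \cite{brenier89} showed that an upper bound on the Hessian of the pressure makes an Euler flow a minimizer. Drivas, Heslin and Misio{\l}ek \cite{dhm} recently used this bound to prove that small normal neighborhoods in the volume-preserving diffeomorphism group of a flat torus are geodesically convex. In two dimensions they also reduced the existence of minimizers in the large to the existence of configurations lying between two given ones, in the sense of Menger \cite{menger}.

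A different problem arises when only the destination of a set is prescribed. Suppose that the fluid fills $\R^n$ and that a bounded region $\Omega$ has been dyed. How should one move the dye onto a translate of $\Omega$, in a given time, with the least total kinetic energy? Particles of the same color are interchangeable, and the energy of the undyed fluid is counted as well. This is the opening problem of Elgindi's survey \cite[Problem~1.1]{elgindi}. He observes that an optimizer must solve the Euler equations, and states that for a smooth planar region it must be a vortex sheet. The Riemannian geometry for which vortex sheets are geodesics was developed by Izosimov and Khesin \cite{izosimovkhesin}.

Earlier work suggests that microstructure may lower the energy. Brenier \cite{brenier97} introduced a convex homogenized model for vortex sheets in which the two colors interpenetrate, and the relaxation of the vortex sheet problem to this model is the subject of Loeschcke's thesis \cite{loeschcke}. Liu, Pego and Slep\v{c}ev \cite{lps} treated the case in which the surrounding fluid is replaced by vacuum. There the infimum is the squared Wasserstein distance and is typically not attained, although it is attained for translations. For labeled particles, Shnirelman \cite{shnirelman85} constructed special endpoints in three dimensions which are joined by no minimizer. To our knowledge, none of these works determines for which regions Elgindi's problem has a solution.

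Our main result, Theorem~\ref{nonexistence}, is that it never has one. The statement holds in every dimension $n\geq2$ and for any two distinct bounded sets of equal volume, whether or not they are translates and however close they are. We assume no regularity of the sets, and nothing of the velocity beyond finite energy. In particular, the local theory of \cite{dhm} has no counterpart for regions.

The proof reverses the comparison argument of \cite{brenier89,dhm}. In that argument the excess action of a competitor is the difference between a kinetic term and a term involving $\nabla^2p$, and the Poincar\'e inequality shows that the first dominates when $\nabla^2p<\pi^2$. We displace a supposed minimizer in two opposite directions and superpose the results. Since particles of the same color cannot be told apart, the kinetic term cancels. What remains is a necessary condition for minimality, namely a weak form of $\nabla^2p\leq0$, and no moving fluid of finite energy satisfies it.

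Two further ingredients are needed. The cancellation requires some control on the oscillation of the velocity within each color. We obtain it by diffusing the two colors, a device used by Lavenant \cite{lavenant} and by Baradat and Monsaingeon \cite{baradatmonsaingeon} to prove convexity of the entropy along generalized flows. We must also know that a superposition can be imitated by a true motion. This is Theorem~\ref{relaxation}, which identifies the infimum with the minimum in Brenier's model. The principle behind that theorem is not new, cf.\ \cite{loeschcke,shnirelman94}. We give a full proof because we need it on $\R^n$, including the plane, with arbitrary measurable endpoints that are reached exactly.

We then turn to betweenness. Theorem~\ref{no betweenness} shows that the property singled out in \cite{dhm} fails for regions as badly as it can: the triangle inequality is strict for any three distinct regions. The reason is that the relaxed minimizers are mixed at every intermediate time. It also follows that the perimeter of the dye tends to infinity along every minimizing sequence. Lastly, Theorem~\ref{long translations} gives the cost of a long translation, with the sharp order of the correction due to the surrounding fluid.

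Section~\ref{background} fixes the setting. The relaxation theorem is proved in Section~\ref{relaxation section} and the nonexistence theorem in Section~\ref{nonexistence section}. Section~\ref{betweenness section} concerns betweenness and mixing, and Section~\ref{translation section} treats long translations.

\section{Technical background}\label{background}

We fix $n\geq2$. A \emph{region} is a bounded measurable subset of $\R^n$ of positive measure, and sets which differ by a null set are identified. The letters $c$ and $C$ denote positive constants which may change from line to line.

Let $A$ and $B$ be regions with $\abs A=\abs B$. A \emph{motion} from $A$ to $B$ consists of a measurable function $\chi$ on $(0,1)\times\R^n$ with values in $\{0,1\}$ and a vector field $u\in L^2((0,1)\times\R^n)$ such that
\begin{equation*}
\partial_t\chi+\div(\chi u)=0,\qquad \div u=0,\qquad \chi(0)=\one_A,\qquad\chi(1)=\one_B.
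\end{equation*}
The equations hold in distributions, and densities are always taken weak-$*$ continuous in time. We set
\begin{equation*}
\act(\chi,u)=\int_0^1\!\!\int_{\R^n}\abs u^2\,dx\,dt,\qquad \dist(A,B)^2=\inf\act(\chi,u),
\end{equation*}
where the infimum runs over all motions from $A$ to $B$. This is the problem of \cite[Section~2]{elgindi}. We call a motion \emph{regular} if $u$ is smooth on $[0,1)\times\R^n$ and vanishes outside a fixed bounded set. In that case the dye occupies $\varphi_t(A)$, where $\varphi_t$ is the flow of $u$, and $\abs{\varphi_t(A)\sd B}\to0$ as $t\to1$.

A \emph{two-phase flow}, cf.\ \cite{brenier97}, consists of densities $\rho_1,\rho_2\geq0$ and momenta $m_1,m_2$ with
\begin{equation*}
\rho_1+\rho_2=1,\qquad\partial_t\rho_i+\div m_i=0,\qquad \act=\sum_{i=1}^2\int_0^1\!\!\int_{\R^n}\frac{\abs{m_i}^2}{\rho_i}\,dx\,dt<\infty.
\end{equation*}
Here $m_i=0$ where $\rho_i=0$, and we write $m_i=\rho_iv_i$. The flow goes from $A$ to $B$ if $\rho_1(0)=\one_A$ and $\rho_1(1)=\one_B$. It is \emph{minimizing} if it has the least action among two-phase flows with these endpoints. The function $\abs m^2/\rho$ is convex and homogeneous of degree one, hence subadditive.

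The momenta belong to $L^2$, and $u=m_1+m_2$ is divergence-free. With $\rho=\rho_1$ and $j=m_1-\rho u$ we have
\begin{equation}\label{relative flux}
\partial_t\rho+\div(\rho u+j)=0,\qquad \act=\int_0^1\!\!\int_{\R^n}\Bigl(\abs u^2+\frac{\abs j^2}{\rho(1-\rho)}\Bigr)\,dx\,dt.
\end{equation}
Motions are exactly the two-phase flows with $\rho_1\in\{0,1\}$ almost everywhere, and for these the two definitions of the action agree.

\begin{lemma}\label{moments}
Along a two-phase flow starting from a region $A$, the density $\rho_1(t)$ has mass $\abs A$ and uniformly bounded second moment.
\end{lemma}

\begin{proof}
For a compactly supported Lipschitz function $\zeta$, the continuity equation and the Cauchy-Schwarz inequality give
\begin{equation}\label{moment inequality}
\biggl|\frac{d}{dt}\Bigl(\int\zeta^2\rho_1\,dx\Bigr)^{1/2}\biggr|\leq\norm{\nabla\zeta}_{L^\infty}\Bigl(\int\rho_1\abs{v_1}^2\,dx\Bigr)^{1/2}.
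\end{equation}
Apply this to $\zeta=\min\{1,(2-\abs x/R)_+\}$ and to $\zeta=\min\{\abs x,(2R-\abs x)_+\}$, and let $R\to\infty$.
\end{proof}

\begin{lemma}\label{compactness}
Any sequence of two-phase flows from $A$ to $B$ with bounded action has a subsequence whose momenta converge weakly in $L^2$ and whose densities converge weak-$*$ at every time. The limit is a two-phase flow from $A$ to $B$, and the action is lower semicontinuous along the subsequence.
\end{lemma}

\begin{proof}
The momenta are bounded in $L^2$, so for each test function $f$ the functions $t\mapsto\int f\rho_1(t)\,dx$ are equicontinuous. The Arzel\`a-Ascoli theorem provides the subsequence, and the linear constraints pass to the limit. The action is the supremum, over test fields $b_1,b_2$, of the weakly continuous functionals $\sum_i\iint(2b_i\cdot m_i-\abs{b_i}^2\rho_i)$.
\end{proof}

We measure mixing by the entropy
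\begin{equation*}
S(\rho)=-\int_{\R^n}\bigl(\rho\log\rho+(1-\rho)\log(1-\rho)\bigr)\,dx,\qquad 0\leq\rho\leq1.
\end{equation*}
It is nonnegative and vanishes exactly on indicator functions.

\begin{lemma}\label{entropy}
On any family of densities $0\leq\rho\leq1$ with bounded second moments, $S$ is bounded, continuous under $L^1$ convergence and upper semicontinuous under weak-$*$ convergence. The integrals of $\rho\log^2\rho$ and $(1-\rho)\log^2(1-\rho)$ are also bounded on such a family.
\end{lemma}

\begin{proof}
Fix $\frac n{n+2}<a<1$. All three integrands are at most $C\rho^a$, and H\"older's inequality gives
\begin{equation*}
\int_{\abs x>R}\rho^a\,dx\leq\Bigl(\int\abs x^2\rho\,dx\Bigr)^a\Bigl(\int_{\abs x>R}\abs x^{-\frac{2a}{1-a}}\,dx\Bigr)^{1-a}.
\end{equation*}
The right side tends to zero uniformly as $R\to\infty$. On a fixed ball the claims hold because the integrands are continuous functions of $\rho\in[0,1]$ and that of $S$ is concave.
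\end{proof}

We will use two standard results. The first is the superposition principle \cite[Theorem~8.2.1]{ags}. If a narrowly continuous curve of probability measures $\mu_t$ on $\R^n$ solves $\partial_t\mu+\div(v\mu)=0$ with $\int_0^1\!\int\abs v^2\,d\mu_t\,dt<\infty$, then the $\mu_t$ are the time marginals of a probability measure on absolutely continuous integral curves of $v$.

The second is Bogovski\u{\i}'s solution of the divergence equation \cite[Section~III.3]{galdi}. On the annulus $\{R<\abs x<2R\}$ there is a continuous linear operator $\mathcal B_R$, from test functions of mean zero to test fields, with $\div\mathcal B_Rf=f$ and $\norm{\mathcal B_Rf}_{L^2}\leq CR\norm f_{L^2}$, where $C$ depends only on $n$.

\section{Relaxation of the kinetic energy}\label{relaxation section}

The aim of this section is to show that allowing the colors to interpenetrate does not change the infimum.

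\begin{theorem}[Relaxation]\label{relaxation}
Let $A$ and $B$ be regions of equal volume. There is a minimizing two-phase flow from $A$ to $B$, and its action equals $\dist(A,B)^2$. This number is also the infimum of the action over regular motions from $A$ to $B$.
\end{theorem}

We will imitate a mixture by thin layers which slide past one another. The layers have to be rebuilt from time to time, and we first show that this costs almost nothing.

\subsection{Rearrangements at small scales}
Let $Q$ be an open cube. A \emph{stirring} of $Q$ is the flow of a smooth divergence-free field $w$ on $[0,1]\times\R^n$ which vanishes outside a compact subset of $Q$. Its length is $\int_0^1\norm{w(t)}_{L^2}\,dt$, and we denote a stirring by its final map $\varphi$. A change of time makes $w$ vanish near $t=0$ and $t=1$ and makes the action as close as we wish to the squared length. In particular, stirrings can be concatenated.

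For measurable $E,F\subset Q$ and $\eps>0$, let $\ell_Q^\eps(E,F)$ be the infimum of the lengths of the stirrings with $\abs{\varphi(E)\sd F}\leq\eps$, and put $\ell_Q=\sup_{\eps>0}\ell_Q^\eps$. Since stirrings are reversible and preserve volume, these quantities are symmetric and satisfy
\begin{equation}\label{errors add}
\ell_Q^{\eps+\eps'}(E,G)\leq\ell_Q^\eps(E,F)+\ell_Q^{\eps'}(F,G).
\end{equation}

Our elementary moves are of the kind used in \cite{breniergangbo,shnirelman85}. A rectangular box $P$, in any orientation, is affinely equivalent to $[-1,1]^n$. A \emph{turn} of $P$ is a map which corresponds in this way to a rotation by a multiple of $\pi/2$ in a coordinate plane, extended by the identity outside $P$.

\begin{lemma}\label{turns}
Outside a set of arbitrarily small measure, a turn of $P$ agrees with the time-one map of a smooth divergence-free field which is supported in the interior of $P$ and bounded by $C\diam P$. Here $C$ is an absolute constant.
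\end{lemma}

\begin{proof}
It suffices to treat the rotation by $\pi/2$ of $[-1,1]^n$ in the first two coordinates. For an even integer $q$ let $H=(x_1^q+x_2^q)^{2/q}$. Since $H$ is homogeneous of degree two, all nontrivial orbits of $(-\partial_2H,\partial_1H,0,\dots,0)$ have the same period, namely the area $T\leq4$ of the planar set $\{H\leq1\}$. The field commutes with the rotation, so its time-$T/4$ map is the rotation. It is bounded on $\{H\leq1\}$ independently of $q$.

Now multiply the field by a cutoff which is a function of the first integrals $H,x_3,\dots,x_n$ and is supported where $0<H<1$ and $\abs{x_3},\dots,\abs{x_n}<1$. The product is smooth and divergence-free. For large $q$ the cutoff can be taken equal to one on all but an arbitrarily small part of the cube.
\end{proof}

\begin{lemma}\label{sorting}
Divide $Q$ into equal cubical cells $P$ of side $h$. If $E,F\subset Q$ and $\eps>\sum_P\bigl|\abs{E\cap P}-\abs{F\cap P}\bigr|$, then
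\begin{equation*}
\ell_Q^\eps(E,F)\leq Ch\abs Q^{1/2},
\end{equation*}
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Say that a set is \emph{sorted} in a box if it meets the box in a slab $\{x_1<a\}$. By \eqref{errors add} it is enough to sort $E$ in every cell, up to an arbitrarily small error, with length at most $Ch\abs Q^{1/2}$.

Bisect the cells repeatedly, taking the coordinate directions in cyclic order. The boxes of generation $k$ have diameter at most $Ch2^{-k/n}$. Up to a small error, $E$ is a union of boxes of one generation, and is thus sorted in each box of that generation.

Suppose that $E$ is sorted in the two halves of a box which was bisected in the direction $x_a$. After a turn of each half, $E$ occupies a slab at the lower $x_a$-end of each half. The box now consists of four slabs, possibly degenerate, lying alternately inside and outside $E$. A turn by $\pi$ of the union of the two middle slabs interchanges them. A turn of the whole box then sorts $E$ in it.

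By Lemma~\ref{turns}, doing this simultaneously in all boxes of generation $k$ takes length at most $Ch2^{-k/n}\abs Q^{1/2}$, with arbitrarily small error. Summing over $k$ proves the lemma.
\end{proof}

We write $E_\lambda\rightharpoonup\rho$ if $\one_{E_\lambda}$ converges weak-$*$ to $\rho$ as $\lambda\to\infty$. Every density $0\leq\rho\leq1$ on $Q$ is such a limit of subsets of $Q$ with $\abs{E_\lambda}=\int\rho$: in each cell $P$ of a fine grid, take a subset of measure $\int_P\rho$.

\begin{lemma}\label{cheap}
Let all sets below be measurable subsets of $Q$.
\begin{enumerate}
\item[(i)] If $E_\lambda\rightharpoonup\rho$, $F_\lambda\rightharpoonup\rho'$ and $\eps>\norm{\rho-\rho'}_{L^1}$, then $\ell_Q^\eps(E_\lambda,F_\lambda)\to0$.
\item[(ii)] For each $\delta>0$ there is $\mu=\mu(Q,\delta)>0$ such that $\ell_Q(E,F)<\delta$ whenever $\abs E=\abs F$ and $\abs{E\sd F}\leq\mu$.
\item[(iii)] If $\ell_Q(E,F)<\Lambda$, then there is a regular motion from $E$ to $F$ of action less than $\Lambda^2$.
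\end{enumerate}
\end{lemma}

\begin{proof}
For each fixed grid, the hypothesis of Lemma~\ref{sorting} holds for $E_\lambda,F_\lambda$ once $\lambda$ is large. This gives (i).

For (ii), fix a grid for which the bound in Lemma~\ref{sorting} is less than $\delta/3$. For each ordered pair of distinct cells $P,P'$, fix a segment from an interior point of $P$ to an interior point of $P'$, with all endpoints distinct. The numbers $a_P=\abs{E\cap P}-\abs{F\cap P}$ have sum zero. We can therefore choose $a_{PP'}\in[0,\mu]$, for $a_P>0>a_{P'}$, with $\sum_{P'}a_{PP'}=a_P$ and $\sum_Pa_{PP'}=-a_{P'}$.

Center parallel cubes $T_{PP'}$ and $T'_{PP'}$ of volume $a_{PP'}$ at the initial and final points of the corresponding segment, with one edge in its direction. If $\mu$ is small, these cubes are pairwise disjoint and lie in their cells. Choose a set $E_0$, disjoint from them, with $\abs{E_0\cap P}=\min\{\abs{E\cap P},\abs{F\cap P}\}$ for all $P$. Put
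\begin{equation*}
E'=E_0\cup\bigcup T_{PP'},\qquad F'=E_0\cup\bigcup T'_{PP'}.
\end{equation*}
By Lemma~\ref{sorting}, both $\ell_Q(E,E')$ and $\ell_Q(F',F)$ are less than $\delta/3$.

The convex hull of $T_{PP'}\cup T'_{PP'}$ is a thin box. Turn it by $\pi$ so as to reverse its long axis, and then turn back the part between the two cubes. This exchanges the cubes and fixes everything else. By Lemma~\ref{turns} it takes length at most $C(Q)\mu^{(n-1)/2n}$. The number of pairs is bounded in terms of the grid, so $\ell_Q(E',F')<\delta/3$ for small $\mu$.

For (iii), note that $\abs E=\abs F$. Choose $\delta_0>\ell_Q(E,F)$ and $\delta_1,\delta_2,\ldots>0$ with $\sum_{k\geq0}\delta_k<\Lambda$. By induction and (ii) there are stirrings $\varphi_k$ of length less than $\delta_k$ such that
\begin{equation*}
\abs{\varphi_k\circ\dots\circ\varphi_0(E)\sd F}\leq\min\{2^{-k},\mu(Q,\delta_{k+1})\}.
\end{equation*}
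Perform them on consecutive time intervals which fill $[0,1)$ and have lengths proportional to $\delta_k$. With suitable parameterizations the action is at most $(\sum_k\delta_k)^2$. Because the velocity is in $L^2$, the transported indicator function has a weak-$*$ limit as $t\to1$, and this limit must be $\one_F$.
\end{proof}

\subsection{Interpenetration by shear layers}
We next treat smooth flows which are strictly mixed throughout a cube. The proof views the position across a layer as an extra coordinate, much as in the hydrostatic interpretation of generalized flows \cite{brenier08}.

\begin{proposition}\label{layers}
Let $\rho:[0,1]\times\overline Q\to(0,1)$ be smooth. Let $u$ and $j$ be smooth fields, vanishing outside a compact subset of $Q$, with $\div u=0$ and $\partial_t\rho+\div(\rho u+j)=0$. Define $\act$ by \eqref{relative flux}. If $E_\lambda,F_\lambda\subset Q$ satisfy $E_\lambda\rightharpoonup\rho(0)$ and $F_\lambda\rightharpoonup\rho(1)$, then for every $\eps>0$
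\begin{equation*}
\limsup_{\lambda\to\infty}\ell_Q^\eps(E_\lambda,F_\lambda)\leq\act^{1/2}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\Psi_t$ be the flow of $u$, and put $\sigma=\rho\circ\Psi$ and $J=(D\Psi)^{-1}(j\circ\Psi)$. Since $\Psi_t$ preserves volume,
\begin{equation*}
\partial_t\sigma+\div J=0,\qquad \act=\iint\abs u^2+\mathcal C(\sigma,J),\qquad\text{where}\quad\mathcal C(\sigma,J)=\iint\frac{\abs{D\Psi\,J}^2}{\sigma(1-\sigma)}.
\end{equation*}
Fix $\delta>0$ with $\delta\abs Q<\eps/2$.

We first replace $J$ by a flux whose direction is locally constant. Take $\zeta\in C_c^\infty((-\frac12,\frac12)^n)$ with $\int\zeta=1$ and $\int\zeta^2$ close to one. For small $h>0$ and $y\in\R^n/h\Z^n$ set
\begin{equation*}
K_y(t,x)=\sum_{z\in y+h\Z^n}\zeta\Bigl(\frac{x-z}h\Bigr)J(t,z).
\end{equation*}
The average of $K_y$ over $y$ is a mollification of $J$, so it tends to $J$ in $C^1$ as $h\to0$. The average of $\abs{D\Psi\,K_y}^2$ tends uniformly to $\abs{D\Psi\,J}^2\int\zeta^2$. Choose $\omega\in\R^n$ with rationally independent coordinates and put
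\begin{equation*}
K(t,x)=K_{Nt\omega}(t,x),\qquad\tilde\sigma(t)=\sigma(0)-\int_0^t\div K\,dt'.
\end{equation*}
By Weyl's equidistribution theorem, as $N\to\infty$ the time integrals defining $\tilde\sigma$ and $\mathcal C(\tilde\sigma,K)$ converge to those of the averages over $y$. For $\tilde\sigma$ the convergence is uniform, by equicontinuity. Choosing $\zeta$, $h$ and $N$ in this order, we arrange that
\begin{equation*}
0<\tilde\sigma<1\ \text{ on }[0,1]\times\overline Q,\qquad\abs{\tilde\sigma-\sigma}\leq\delta,\qquad\mathcal C(\tilde\sigma,K)\leq\mathcal C(\sigma,J)+\delta.
\end{equation*}
The field $K$ is smooth and vanishes near $\partial Q$. At each time there is a grid such that $K$ is parallel to a fixed vector in each cell and vanishes near the cell boundaries.

We next choose the profile of the layers. Consider the $1$-periodic tent function of $\theta$ with slope $1/r$ on $(0,r)$ and slope $-1/(1-r)$ on $(r,1)$. Mollifying it in $\theta$ and normalizing, we obtain a smooth function $\Pi(r,\theta)$, periodic in $\theta$, with
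\begin{equation}\label{profile}
\Pi(r,r)-\Pi(r,0)=1,\qquad\int_0^1(\partial_\theta\Pi)^2\,d\theta\leq\frac{1+\delta}{r(1-r)}
\end{equation}
for all $r$ in the range of $\tilde\sigma$.

Divide $[0,1]$ into intervals $[t_k,t_{k+1}]$ of length $\tau$. Fix $k$ and set $V(x,\theta)=\Pi(\tilde\sigma(t_k,x),\theta)K(t_k,x)$. For a short time, independent of $k$ and $\tau$, the flow of
\begin{equation}\label{extended flow}
\dot x=\partial_\theta V,\qquad\dot\theta=-\div_xV
\end{equation}
carries the graphs $\theta=0$ and $\theta=\tilde\sigma(t_k,x)$ to the graphs of smooth functions $\theta_0$ and $\theta_1$. Each of them solves $\partial_t\theta_i+\div[V(x,\theta_i)]=0$. By \eqref{profile}, after time $\tau$ we have
\begin{equation}\label{one step}
\theta_1-\theta_0=\tilde\sigma(t_k)-\tau\div K(t_k)+O(\tau^2)=\tilde\sigma(t_{k+1})+O(\tau^2),
\end{equation}
uniformly in $x$ and $k$.

In each cell of the grid at time $t_k$, choose a constant unit vector $\nu$ orthogonal to $K$. This is possible because $n\geq2$. With $V^\lambda(x)=V(x,\lambda\nu\cdot x)$, define
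\begin{equation*}
W_k^\lambda=\lambda^{-1}\bigl(\nu\cdot\nabla V^\lambda-\nu\div V^\lambda\bigr),\qquad G_k^\lambda=\bigl\{x\in Q:\lambda\nu\cdot x\in(0,\tilde\sigma(t_k,x))\bmod1\bigr\}.
\end{equation*}
The field $W_k^\lambda$ is smooth and divergence-free, and its flow preserves each cell. Since $\nu\cdot V=0$,
\begin{equation*}
W_k^\lambda=\partial_\theta V+O(\lambda^{-1}),\qquad\lambda\nu\cdot W_k^\lambda=-\div_xV,
\end{equation*}
with the right sides evaluated at $(x,\lambda\nu\cdot x)$. Thus, along a trajectory of $W_k^\lambda$, the pair $(x,\lambda\nu\cdot x)$ solves \eqref{extended flow} up to $O(\lambda^{-1})$. By Gr\"onwall's inequality, the image $\widehat G_k^\lambda$ of $G_k^\lambda$ after time $\tau$ lies between the two sets $\{\lambda\nu\cdot x\in(\theta_0\pm C/\lambda,\theta_1\mp C/\lambda)\bmod1\}$. Consequently
\begin{equation*}
G_k^\lambda\rightharpoonup\tilde\sigma(t_k),\qquad\widehat G_k^\lambda\rightharpoonup\theta_1-\theta_0.
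\end{equation*}

We now assemble a stirring. Use Lemma~\ref{cheap}(i) to pass from $E_\lambda$ to $G_0^\lambda$, follow $W_0^\lambda$ for time $\tau$, use the lemma to pass from $\widehat G_0^\lambda$ to $G_1^\lambda$, and continue in this way. At the end, pass to $\Psi_1^{-1}(F_\lambda)\rightharpoonup\sigma(1)$. By \eqref{one step} the errors add up to at most $C\tau+\delta\abs Q$, which is less than $\eps$ for small $\tau$. For fixed $\tau$, the total length of the rearrangements tends to zero as $\lambda\to\infty$.

Compose this stirring on the left with $\Psi_t$, letting $t$ run through $[t_k,t_{k+1}]$ while $W_k^\lambda$ acts and holding $t$ fixed during the rearrangements. The result carries $E_\lambda$ to $F_\lambda$ up to an error $\eps$. The lengths of the rearrangements are multiplied by at most $\sup\abs{D\Psi}$ and still tend to zero. At the remaining times the velocity is $u+(D\Psi\,W_k^\lambda)\circ\Psi^{-1}$. Since $\partial_\theta V$ has mean zero in $\theta$, the square of its $L^2$ norm tends to
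\begin{equation*}
\norm{u(t)}_{L^2}^2+\int_Q\!\int_0^1\abs{D\Psi_t\,\partial_\theta V}^2\,d\theta\,dx\leq\norm{u(t)}_{L^2}^2+(1+\delta)\int_Q\frac{\abs{D\Psi_t\,K(t_k)}^2}{\tilde\sigma(t_k)(1-\tilde\sigma(t_k))}\,dx.
\end{equation*}
Apply the Cauchy-Schwarz inequality in time, and let $\tau\to0$ and then $\delta\to0$.
\end{proof}

\subsection{General two-phase flows}
It remains to reduce an arbitrary flow to the situation of Proposition~\ref{layers}.

\begin{proof}[Proof of Theorem~\ref{relaxation}]
Let $Q_0$ be an open cube containing the closures of $A$ and $B$. Lemma~\ref{sorting}, with a single cell, and Lemma~\ref{cheap}(iii) give a regular motion from $A$ to $B$. By Lemma~\ref{compactness} there is then a minimizing two-phase flow, and its action $\act$ is at most $\dist(A,B)^2$. We must find regular motions with action arbitrarily close to $\act$. Fix $\delta>0$ and let $\mu_0=\mu(Q_0,\delta)$.

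By Lemma~\ref{moments} the superposition principle applies to $\rho_1/\abs A$. Keep only the curves which remain in a large ball. This gives a density $\rho'\leq\rho_1$ of bounded support which is transported by $v_1$ and has mass close to $\abs A$. Add the remaining density $\rho_1-\rho'$ and momentum $(\rho_1-\rho')v_1$ to the second phase. By subadditivity the action does not increase.

Next dilate space by a factor close to one, so that the first phase has mass $\abs A$ again. Extend the flow past $t=0$ and $t=1$ with zero momenta, mollify in space and time with a compactly supported kernel, and rescale time to $[0,1]$. Mollification does not increase the action, by convexity. We obtain a smooth two-phase flow $(\rho,u,j)$ of action less than $\act+\delta$ in which $\rho$ and $j$ have compact support. The densities $\rho(0)$ and $\rho(1)$ have mass $\abs A$, are supported in $Q_0$, and satisfy
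\begin{equation}\label{close ends}
\norm{\rho(0)-\one_A}_{L^1}<\mu_0,\qquad\norm{\rho(1)-\one_B}_{L^1}<\mu_0.
\end{equation}

Let $\zeta_R$ be a standard cutoff whose gradient is supported in $\{R<\abs x<2R\}$. The field $\zeta_Ru-\mathcal B_R(u\cdot\nabla\zeta_R)$ is smooth, divergence-free and compactly supported. It tends to $u$ in $L^2$ as $R\to\infty$, and for large $R$ it equals $u$ on the support of $\rho$. In view of \eqref{relative flux}, we may thus assume that $u$ has compact support as well.

Let $Q\supset Q_0$ be an open cube containing all these supports, and let $\mu=\mu(Q,\delta)$. For $0<\kappa<1$, the density $\rho_\kappa=(1-\kappa)\rho+\kappa\abs A/\abs Q$ on $Q$, with momenta $(1-\kappa)m_i$, satisfies the hypotheses of Proposition~\ref{layers}. By convexity its action is less than $\act+\delta$. Fix $\kappa$ so that $\norm{\rho_\kappa(t)-\rho(t)}_{L^1}<\mu/3$ for all $t$.

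Choose subsets $E_\lambda\rightharpoonup\rho(0)$ and $F_\lambda\rightharpoonup\rho(1)$ of $Q_0$ of measure $\abs A$. Apply Proposition~\ref{layers} to $\rho_\kappa$ and Lemma~\ref{cheap}(i) at both ends, each with $\eps=\mu/3$. This gives
\begin{equation*}
\limsup_{\lambda\to\infty}\ell_Q^\mu(E_\lambda,F_\lambda)\leq(\act+\delta)^{1/2}.
\end{equation*}
By Lemma~\ref{cheap}(ii), $\ell_Q(E_\lambda,F_\lambda)\leq(\act+\delta)^{1/2}+2\delta$ for large $\lambda$.

On densities $0\leq f\leq1$, the functional $\norm{f-\one_A}_{L^1}=\int_A(1-f)+\int_{Q_0\setminus A}f$ is weak-$*$ continuous. Hence \eqref{close ends} gives $\abs{E_\lambda\sd A}\leq\mu_0$ for large $\lambda$, and likewise $\abs{F_\lambda\sd B}\leq\mu_0$. Two applications of Lemma~\ref{cheap}(ii) in $Q_0$ now yield
\begin{equation*}
\ell_Q(A,B)\leq(\act+\delta)^{1/2}+4\delta.
\end{equation*}
Since $\delta$ is arbitrary, Lemma~\ref{cheap}(iii) completes the proof.
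\end{proof}

\section{Nonexistence of optimal motions}\label{nonexistence section}

We come to the main result.

\begin{theorem}[Nonexistence]\label{nonexistence}
Let $n\geq2$ and let $A,B\subset\R^n$ be distinct regions of equal volume. For every motion from $A$ to $B$ there is a regular motion from $A$ to $B$ with strictly smaller action. In particular, no motion carries a region to a nontrivial translate of itself with least kinetic energy.
\end{theorem}

\begin{remark}
The infimum is therefore not attained in any class of motions which contains the regular ones. It is stated without proof in \cite[Section~2]{elgindi} that the solution for the unit disk is a translating vortex sheet. By Theorem~\ref{nonexistence}, this cannot hold in the sense of minimization among all velocity fields of finite energy. Regular motions reach their target as a limit when $t\to1$, and we make no claim about classes in which the interface is required to remain smooth up to that time.
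\end{remark}

By Theorem~\ref{relaxation}, an optimal motion would be minimizing among two-phase flows. We test this property against two families of competitors.

\subsection{Diffusion of the two phases}
Let $g_s$ be the heat kernel on $\R^n$, and let $s\in C^\infty([0,1])$ satisfy
\begin{equation}\label{diffusion time}
s>0\ \text{ on }(0,1),\qquad s=s'=0\ \text{ at }t=0\text{ and }t=1.
\end{equation}
Given a two-phase flow between regions, we put $\bar\rho_i=g_{s(t)}*\rho_i$, $\bar m_i=g_{s(t)}*m_i$ and $\bar v_i=\bar m_i/\bar\rho_i$. The kinetic energy lost in this averaging is
\begin{equation}\label{variance}
\mathcal V_s(t)=\sum_i\int\Bigl(\frac{\abs{m_i}^2}{\rho_i}-\frac{\abs{\bar m_i}^2}{\bar\rho_i}\Bigr)dx=\sum_i\iint g_{s(t)}(z-y)\,\rho_i(y)\,\abs{v_i(y)-\bar v_i(z)}^2\,dy\,dz.
\end{equation}
The following computation is that of \cite{baradatmonsaingeon,lavenant}. For our purpose it is essential to retain the term $\mathcal V_s$.

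\begin{lemma}\label{diffusion}
For a minimizing two-phase flow from $A$ to $B$ and any $s$ as in \eqref{diffusion time},
\begin{equation*}
\int_0^1\mathcal V_s(t)\,dt\leq-2\int_0^1s''(t)\,S(\bar\rho_1(t))\,dt.
\end{equation*}
\end{lemma}

\begin{proof}
Set $\tilde m_i=\bar m_i-s'\nabla\bar\rho_i$. Then $\bar\rho_1+\bar\rho_2=1$ and $\partial_t\bar\rho_i+\div\tilde m_i=0$, and the endpoints are unchanged. Expanding $\abs{\tilde m_i+s'\nabla\bar\rho_i}^2$ gives
\begin{equation}\label{expanded square}
\frac{\abs{\tilde m_i}^2}{\bar\rho_i}\leq\frac{\abs{\bar m_i}^2}{\bar\rho_i}-2s'\,\tilde m_i\cdot\nabla\log\bar\rho_i.
\end{equation}
We claim that $S(\bar\rho_1)$ is locally absolutely continuous on $(0,1)$, with
\begin{equation}\label{entropy derivative}
\frac d{dt}S(\bar\rho_1)=-\sum_i\int\tilde m_i\cdot\nabla\log\bar\rho_i\,dx.
\end{equation}

Restrict $t$ to a compact subinterval of $(0,1)$. By Lemma~\ref{moments}, $\bar\rho_1$ is locally bounded away from zero. It is at most the integral of $g_s$ over the centered ball of volume $\abs A$, so $\bar\rho_2\geq c>0$. The Cauchy-Schwarz inequality gives $\int\abs{\nabla\bar\rho_1}^2/\bar\rho_1\leq n\abs A/(2s)$. Since $\nabla\bar\rho_2=-\nabla\bar\rho_1$, the integral $\int\abs{\nabla\bar\rho_2}^2/\bar\rho_2$ is bounded as well. Hence $\abs{\tilde m_i}^2/\bar\rho_i$ and $\tilde m_i\cdot\nabla\log\bar\rho_i$ are integrable in space and time.

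For a cutoff $\zeta_R$ at scale $R$, the chain rule and $\div(\tilde m_1+\tilde m_2)=0$ give
\begin{equation*}
\frac d{dt}\sum_i\int\zeta_R\,\bar\rho_i\log\bar\rho_i\,dx=\sum_i\int\zeta_R\,\tilde m_i\cdot\nabla\log\bar\rho_i\,dx+\sum_i\int\log\bar\rho_i\;\tilde m_i\cdot\nabla\zeta_R\,dx.
\end{equation*}
By Lemma~\ref{entropy} the integrals $\int\bar\rho_i\log^2\bar\rho_i$ are bounded, so the last sum is $O(R^{-1})$ in $L^1(dt)$. Letting $R\to\infty$ proves \eqref{entropy derivative}.

Now sum \eqref{expanded square} over $i$, integrate over $[\tau,1-\tau]\times\R^n$, use \eqref{entropy derivative} and integrate by parts in time. The boundary terms $2s'S(\bar\rho_1)$ vanish as $\tau\to0$, because $S$ is bounded. Thus $(\bar\rho_i,\tilde m_i)$ is a two-phase flow from $A$ to $B$ with action at most
\begin{equation*}
\act-\int_0^1\mathcal V_s\,dt-2\int_0^1s''\,S(\bar\rho_1)\,dt.
\end{equation*}
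By minimality this is at least $\act$.
\end{proof}

\subsection{Concavity of the pressure}
Write $D_t=\partial_t+u\cdot\nabla$. If $u$ is a smooth Euler flow with pressure $p$ and $X$ is a divergence-free test field, then
\begin{equation*}
\iint u\cdot D_t(X\cdot\nabla X)=\iint\nabla p\cdot(X\cdot\nabla X)=-\iint\nabla^2p(X,X).
\end{equation*}
The left side makes sense for every $u\in L^2$. The next lemma is therefore a weak form of the pressure condition in \cite{brenier89,dhm}, with $\pi^2$ replaced by zero, and now as a necessary condition.

\begin{lemma}\label{concavity}
Suppose that a motion $(\chi,u)$ from $A$ to $B$ is minimizing among two-phase flows. Then every divergence-free field $X\in C_c^\infty((0,1)\times\R^n)$ satisfies
\begin{equation*}
\int_0^1\!\!\int_{\R^n}u\cdot D_t(X\cdot\nabla X)\,dx\,dt\geq0.
\end{equation*}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{diffusion} with $s(t)=\eps^2t^2(1-t)^2$. By Lemma~\ref{entropy}, $S(\bar\rho_1(t))$ is bounded and tends to $S(\chi(t))=0$ for almost every $t$ as $\eps\to0$. Therefore
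\begin{equation}\label{small variance}
\int_0^1\mathcal V_s(t)\,dt=o(\eps^2).
\end{equation}

For fixed $t$, let $\Phi^\pm(t,\cdot)$ be the time-$(\pm\eps)$ map of the autonomous field $X(t,\cdot)$. These maps preserve volume and equal the identity for $t$ near $0$ and $1$. The formulas
\begin{equation*}
\chi^\pm\circ\Phi^\pm=\chi,\qquad u^\pm\circ\Phi^\pm=D_t\Phi^\pm
\end{equation*}
thus define two motions from $A$ to $B$. Denote their actions by $\act^\pm$ and put $Y=X\cdot\nabla X$. We have $\Phi^\pm=\mathrm{id}\pm\eps X+\frac{\eps^2}2Y+O(\eps^3)$ in $C^1$ with respect to $(t,x)$, with a remainder supported in the support of $X$. Hence
\begin{equation}\label{velocity expansion}
u^\pm\circ\Phi^\pm=u\pm\eps D_tX+\tfrac{\eps^2}2D_tY+O(\eps^3)\quad\text{in }L^2((0,1)\times\R^n),
\end{equation}
and consequently
\begin{equation*}
\tfrac12(\act^++\act^-)=\act+\eps^2\iint\bigl(\abs{D_tX}^2+u\cdot D_tY\bigr)+O(\eps^3).
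\end{equation*}

Average the densities and momenta of the two motions. This gives a two-phase flow from $A$ to $B$. Let $Z_\eps=\{(t,x):\chi^+=\chi^-\}$. On $Z_\eps$ only one phase is present, and the energy density is $\frac14\abs{u^++u^-}^2$. Off $Z_\eps$ each phase has density $\frac12$, and the energy density is $\frac12\abs{u^+}^2+\frac12\abs{u^-}^2$. The averaged flow therefore has action
\begin{equation*}
\tfrac12(\act^++\act^-)-\tfrac14\iint_{Z_\eps}\abs{u^+-u^-}^2.
\end{equation*}
This is at least $\act$, so
\begin{equation}\label{second variation}
\iint_{Z_\eps}\Bigl|\frac{u^+-u^-}{2\eps}\Bigr|^2\leq\iint\bigl(\abs{D_tX}^2+u\cdot D_tY\bigr)+O(\eps).
\end{equation}
It remains to show that the left side tends to $\iint\abs{D_tX}^2$.

Write $y_\pm=(\Phi^\pm)^{-1}(x)$, suppressing the time variable. By \eqref{velocity expansion},
\begin{equation}\label{difference}
\frac{u^+-u^-}{2\eps}=\frac{u(y_+)-u(y_-)}{2\eps}+\frac{D_tX(y_+)+D_tX(y_-)}2+O(\eps)\quad\text{in }L^2.
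\end{equation}
The maps $x\mapsto y_\pm$ preserve volume and converge uniformly to the identity. It follows that the second term tends to $D_tX$ in $L^2$. For the same reason $\chi^\pm\to\chi$ in $L^1$, so the measure of the complement of $Z_\eps$ tends to zero.

The first term vanishes unless $t$ lies in a fixed compact subinterval of $(0,1)$, on which $\abs{y_+-y_-}\leq C\eps\leq C\sqrt{s(t)}$. For such $t$,
\begin{equation*}
\int\min\{g_s(z-y_+),g_s(z-y_-)\}\,dz\geq c>0,
\end{equation*}
with $c$ independent of $\eps$. If $(t,x)\in Z_\eps$, then $y_+$ and $y_-$ belong to the same phase $i$. Comparing both velocities with $\bar v_i(z)$, we find
\begin{equation*}
c\,\abs{u(y_+)-u(y_-)}^2\leq2\sum_\pm\int g_s(z-y_\pm)\,\abs{u(y_\pm)-\bar v_i(z)}^2\,dz.
\end{equation*}
Integrate over $Z_\eps$, change variables from $x$ to $y_\pm$, and recall that $u=v_i$ in phase $i$. By \eqref{variance} and \eqref{small variance},
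\begin{equation*}
c\iint_{Z_\eps}\abs{u(y_+)-u(y_-)}^2\leq4\int_0^1\mathcal V_s\,dt=o(\eps^2).
\end{equation*}
Thus \eqref{difference}, multiplied by $\one_{Z_\eps}$, converges to $D_tX$ in $L^2$. The term $\iint\abs{D_tX}^2$ cancels in the limit of \eqref{second variation}, and the lemma follows.
\end{proof}

We can now conclude by taking $X$ to be a rotation.

\begin{proof}[Proof of Theorem~\ref{nonexistence}]
Suppose that no regular motion has smaller action than $(\chi,u)$. By Theorem~\ref{relaxation}, $(\chi,u)$ is minimizing among two-phase flows. Let $\phi\in C_c^\infty((0,1))$, let $\zeta$ be a radial test function equal to one near the origin, and put $\zeta_R(x)=\zeta(x/R)$. The fields
\begin{equation*}
X_{ab}=\phi(t)\,\zeta_R(x)\,(x_ae_b-x_be_a),\qquad1\leq a<b\leq n,
\end{equation*}
are divergence-free, and
\begin{equation*}
\sum_{a<b}X_{ab}\cdot\nabla X_{ab}=-(n-1)\,\phi^2\,\zeta_R^2\,x.
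\end{equation*}
The radial field $\zeta_R^2x$ is the gradient of a test function, so it is orthogonal to $u(t)$ for almost every $t$. When we sum the inequalities of Lemma~\ref{concavity}, the time derivative therefore contributes nothing, and we obtain
\begin{equation*}
\int_0^1\phi^2\int_{\R^n}u\cdot(u\cdot\nabla)(\zeta_R^2x)\,dx\,dt\leq0.
\end{equation*}
The Jacobian matrix of $\zeta_R^2x$ is bounded uniformly in $R$ and tends pointwise to the identity. Letting $R\to\infty$ gives $\iint\phi^2\abs u^2\leq0$. Since $\phi$ is arbitrary, $u=0$ and $A=B$, a contradiction.

For the last assertion, observe that a bounded set of positive measure differs from each of its nontrivial translates.
\end{proof}

\section{Metric betweenness and the formation of mixtures}\label{betweenness section}

Two flows of actions $a^2$ and $b^2$, performed one after the other on intervals of lengths proportional to $a$ and $b$, form a flow of action $(a+b)^2$. Together with Theorem~\ref{relaxation}, this shows that $\dist$ is a metric on the regions of a given volume. A region $E$ is \emph{metrically between} $A$ and $B$ if $\dist(A,E)+\dist(E,B)=\dist(A,B)$. By \cite{dhm}, two distinct configurations of the flat torus which are close in a strong norm have a whole geodesic segment between them. For regions the situation is the opposite.

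\begin{theorem}[Absence of betweenness]\label{no betweenness}
If $A$, $B$ and $E$ are regions of equal volume and $E$ differs from both $A$ and $B$, then
\begin{equation*}
\dist(A,B)<\dist(A,E)+\dist(E,B).
\end{equation*}
\end{theorem}

The proof rests on the fact that a minimizing flow cannot be unmixed even at a single intermediate time.

\begin{proposition}\label{always mixed}
Along any minimizing two-phase flow between distinct regions, the set $\{0<\rho_1(t)<1\}$ has positive measure for every $t\in(0,1)$.
\end{proposition}

\begin{proof}
Let $0\leq\phi\in C_c^\infty((0,1))$ and apply Lemma~\ref{diffusion} with $s=\eps(\phi+\delta t^2(1-t)^2)$. Discard the nonnegative left side, divide by $\eps$, and let $\eps\to0$ and then $\delta\to0$. Lemma~\ref{entropy} gives
\begin{equation*}
\int_0^1\phi''(t)\,S(\rho_1(t))\,dt\leq0.
\end{equation*}
Hence, as in \cite{baradatmonsaingeon,lavenant}, $S(\rho_1(t))$ agrees almost everywhere with a concave function $S_*\geq0$ on $(0,1)$.

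If $S_*$ vanished identically, the flow would be a motion of least action, contrary to Theorem~\ref{nonexistence}. By concavity, $S_*$ is then positive throughout $(0,1)$. Finally, $S_*$ is continuous and $S(\rho_1(t))$ is upper semicontinuous in $t$. Therefore $S(\rho_1(t))\geq S_*(t)>0$ for every $t\in(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no betweenness}]
Suppose that equality holds, so that in particular $A\neq B$. Concatenate minimizing two-phase flows from $A$ to $E$ and from $E$ to $B$ as above. By Theorem~\ref{relaxation} the result is a minimizing flow from $A$ to $B$. It has $\rho_1=\one_E$ at an interior time, which contradicts Proposition~\ref{always mixed}.
\end{proof}

The same proposition describes all nearly optimal ways of moving a region.

\begin{corollary}
Let $A\neq B$, and let $(\chi_k,u_k)$ be motions from $A$ to $B$ whose actions tend to $\dist(A,B)^2$. For every $t\in(0,1)$, no subsequence of $\chi_k(t)$ converges in $L^1_{\mathrm{loc}}$ to an indicator function. In particular, if the motions are regular, then the perimeter of the dyed set at time $t$ tends to infinity.
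\end{corollary}

\begin{proof}
By Lemma~\ref{compactness} and Theorem~\ref{relaxation}, every subsequence has a further subsequence which converges weak-$*$ at all times to a minimizing two-phase flow. By Proposition~\ref{always mixed}, the limit at time $t$ is not an indicator function. The last statement follows from the local $L^1$ compactness of sets of bounded perimeter.
\end{proof}

\section{The cost of a long translation}\label{translation section}

Moving a smooth body $\Omega$ rigidly through a distance $L$ costs $(\abs\Omega+M)L^2$, where $M>0$ is the classical added mass. Dispersing the dye removes the added mass at leading order, and we can determine the size of what is left.

\begin{theorem}[Long translations]\label{long translations}
Let $\Omega\subset\R^n$ be a region. Put $\beta(L)=L\log L$ if $n=2$ and $\beta(L)=L$ if $n\geq3$. There are constants $c,C>0$, depending on $\Omega$, such that for all sufficiently large $L$
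\begin{equation*}
c\,\beta(L)\leq\dist(\Omega,\Omega+Le_1)^2-\abs\Omega L^2\leq C\beta(L).
\end{equation*}
\end{theorem}

\begin{proof}
By scaling we may assume that $\abs\Omega=1$, and by Theorem~\ref{relaxation} we may work with two-phase flows. Write $\xi=x-tLe_1$.

For the lower bound, take any flow from $\Omega$ to $\Omega+Le_1$ and set
\begin{equation*}
k_1(t)=\int\rho_1\abs{v_1-Le_1}^2\,dx,\qquad k_2(t)=\int\rho_2\abs{v_2}^2\,dx,\qquad R(t)^2=\int\abs\xi^2\rho_1\,dx.
\end{equation*}
The center of mass of the dye moves by $\iint m_1=Le_1$, so $\act-L^2=\int_0^1(k_1+k_2)\,dt$. Inequality \eqref{moment inequality} in the moving frame gives $\abs{R'}^2\leq k_1$. Moreover $R\geq c$, since $\rho_1\leq1$ has unit mass.

Let $f_0$ be a test function with $\nabla f_0=e_1$ on the unit ball, and put $f=\Lambda Rf_0(\xi/(\Lambda R))$. By Chebyshev's inequality, $\int\rho_1\,\partial_1f\,dx\geq\frac12$ if the constant $\Lambda$ is large. Since $m_1+m_2$ is divergence-free, for almost every $t$ we have
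\begin{equation*}
\frac L2\leq-\int\rho_1(v_1-Le_1)\cdot\nabla f\,dx-\int m_2\cdot\nabla f\,dx\leq Ck_1^{1/2}+CR^{n/2}k_2^{1/2}.
\end{equation*}
Hence $k_1+k_2\geq cL^2R^{-n}$. With $R_*=\max R$ we obtain
\begin{equation*}
\act-L^2\geq c\int_0^1\bigl(\abs{R'}^2+L^2R^{-n}\bigr)\,dt\geq c\max\Bigl\{L\int_{R(0)}^{R_*}r^{-n/2}\,dr,\ L^2R_*^{-n}\Bigr\}.
\end{equation*}
If $R_*\leq L^{1/(2n)}$, the second entry is at least $L^{3/2}$. Otherwise the first is at least $c\beta(L)$ for large $L$, because $R(0)$ depends only on $\Omega$.

For the upper bound, let $\eta$ be a smooth radial probability density supported in the unit ball. Let $r(t)\geq0$ be Lipschitz with $r(0)=r(1)=0$, and define
\begin{equation*}
\rho=\int\eta(y)\,\one_\Omega(\xi-ry)\,dy,\qquad q=r'\int y\,\eta(y)\,\one_\Omega(\xi-ry)\,dy.
\end{equation*}
Then $m_1=L\rho e_1+q$ satisfies $\partial_t\rho+\div m_1=0$. Since $\int y\,\eta\,dy=0$, we have $\int q\,dx=0$ and $\abs q\leq\abs{r'}\min\{\rho,1-\rho\}$. We may take $m_2=Lb-q$ for any field $b$ with $\div(b+\rho e_1)=0$, and then
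\begin{equation*}
\act-L^2\leq\int_0^1\Bigl(3\abs{r'}^2+2L^2\int\frac{\abs b^2}{1-\rho}\,dx\Bigr)dt.
\end{equation*}

We have $\rho\leq Cr^{-n}$, so there is $r_0$ such that $\rho\leq\frac12$ whenever $r\geq r_0$. For these $r$ take $b=-\nabla\Delta^{-1}\partial_1\rho$, which satisfies $\norm b_{L^2}^2\leq\norm\rho_{L^2}^2\leq Cr^{-n}$. For $r<r_0$ take $b=(1-\rho)U(\xi)$, where $U$ is a fixed divergence-free test field equal to $e_1$ within distance $r_0$ of $\Omega$. In both cases $\int\abs b^2/(1-\rho)\,dx\leq C(1+r)^{-n}$.

Finally, let $r$ solve $r'=L(1+r)^{-n/2}$ on $[0,\frac12]$ and extend it by $r(1-t)=r(t)$. Then $r\leq L$, and
\begin{equation*}
\act-L^2\leq CL\int_0^L(1+r)^{-n/2}\,dr\leq C\beta(L).\qedhere
\end{equation*}
\end{proof}

\end{document}
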